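\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\setm}{\setminus}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\uso}{\overline{s}_0}
\newcommand{\Lipc}{\operatorname{Lip}_c}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\TT}{\mathcal{T}_u}
\newcommand{\WW}{\mathcal{W}_t}

\begin{document}

\title{Volume growth and exact integrability criteria\\
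for gradients of $p$-harmonic Green functions\\
and superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Let $X$ be a complete metric space whose measure is doubling and supports a
$p$-Poincar\'e inequality. We determine exactly which Lebesgue and Lorentz
spaces contain the minimal $p$-weak upper gradient of an unbounded
$p$-harmonic Green function. The answer depends only on the measures of the
balls centred at the singularity. This removes the additional Poincar\'e
inequality and the restriction $t\ge1$ from the $L^t$-nonintegrability theorem
of Bj\"orn, Bj\"orn and Lehrb\"ack. It also settles the borderline case, where
the answer turns out to be independent of $p$.

More generally, for $p-1<t\le p+\eps$ we show that the gradient of a
$p$-superharmonic function is locally in $L^t$ if and only if a Wolff-type
energy of its Riesz measure is locally finite. This leads to a necessary and
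sufficient condition on the volume growth for all $p$-superharmonic functions
to have gradients locally in $L^t$.}

\medskip

\noindent{\small \emph{Key words and phrases}: doubling measure, Green
function, integrability, Lorentz space, metric space, $p$-harmonic function,
Poincar\'e inequality, Riesz measure, superharmonic function, volume growth,
weak upper gradient.}

\section{Introduction}

Our subject is the $L^t$-integrability of gradients of $p$-harmonic Green
functions in metric measure spaces. We characterize it, for all exponents $t$,
by a single integral condition on the volume growth at the singularity. We also
show that a similar criterion holds for every $p$-superharmonic function.

In unweighted $\R^n$, the fundamental solution of $-\Delta_pu=\delta_0$
satisfies $|\nabla u|=c|x|^{(1-n)/(p-1)}$, from which all integrability
properties can be read off. In a metric space, $|\nabla u|$ is replaced by the
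minimal $p$-weak upper gradient $g_u$, and the equation by minimization of the
energy $\int g_u^p\,d\mu$. A \emph{singular function} is $p$-harmonic outside
one point, $p$-superharmonic across it and vanishes on the boundary. A
\emph{Green function} is a normalized singular function, see
Definition~\ref{def-green}. Pointwise estimates for $g_u$ are in general not
available.

\medskip

\emph{In the whole paper, $1<p<\infty$ and $X=(X,d,\mu)$ is a complete metric
space with a doubling measure $\mu$ supporting a $p$-Poincar\'e inequality. A
point $x_0\in X$ is fixed and $B_r=B(x_0,r)$. By the data we mean $p$ and the
doubling and Poincar\'e constants.}

\medskip

Put
\begin{gather*}
\uso=\inf\{q>0:\mu(B_r)\gtrsim r^q\text{ for }0<r\le1\},\qquad
t_p=\frac{\uso(p-1)}{\uso-1},\\
I_t(x)=\int_0^1\biggl(\frac{\rho}{\mu(B(x,\rho))}\biggr)^{t/(p-1)-1}d\rho .
\end{gather*}
Let $u$ be a Green function with singularity at $x_0$, where $C_p(\{x_0\})=0$.
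Bj\"orn--Bj\"orn--Lehrb\"ack~\cite[Theorems~1.1 and~9.5]{BBL} showed that
$p\le\uso$, found all $\tau$ for which $u\in L^\tau$, and proved that
$g_u\in L^t$ when $t<t_p$. This improved on
Danielli--Garofalo--Marola~\cite{DGM}. For $p<\uso$ and $t>t_p$ they proved that
$g_u\notin L^t$, but only if $t\ge1$ and $\mu$ also supports a $t$-Poincar\'e
inequality at $x_0$. For $t=t_p$ they had partial results under further
assumptions \cite[Theorem~10.3]{BBL}. Our first theorem decides every case.

\begin{thm}\label{thm-main}
Let $u$ be a singular or Green function in a bounded domain $\Om$, with
singularity at $x_0$, and assume that $C_p(\{x_0\})=0$. Then for every
$0<t<\infty$,
\begin{equation}\label{eq-main}
g_u\in L^t(\Om)\quad\text{if and only if}\quad I_t(x_0)<\infty.
\end{equation}
Moreover, the following hold\/\textup{:}
\begin{enumerate}
\item\label{m-a} $g_u\in L^t(\Om)$ if $0<t<t_p$, and $g_u\notin L^t(\Om)$ if
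$t>t_p$\textup{;}
\item\label{m-b} $g_u\in L^{t_p}(\Om)$ if and only if
\[
\int_0^1\biggl(\frac{\rho}{\mu(B_\rho)}\biggr)^{1/(\uso-1)}d\rho<\infty,
\]
or equivalently $C_{\uso}(\{x_0\})>0$\textup{;}
\item\label{m-c} $g_u\in L^{t_p,\infty}(\Om)$ if and only if
$\mu(B_r)\gtrsim r^{\uso}$ for $0<r\le1$.
\end{enumerate}
\end{thm}

In \cite[Section~11]{BBL} it was left open whether integrability at the
exponent $t_p$ can depend on $p$. By \ref{m-b} it cannot. If
$\mu(B_r)\simeq r^Q$ for $r\le1$, as in \cite[Theorem~1.2]{BBL}, we get that
$g_u\in L^{t_p,\infty}\setm L^{t_p}$ for all $1<p\le Q$. The whole Lorentz scale
is treated in Theorem~\ref{thm-lorentz}, and general $p$-harmonic functions with
poles in Corollary~\ref{cor-poles}.

Behind Theorem~\ref{thm-main} is a two-sided estimate on each annulus, which
needs no assumption on $C_p(\{x_0\})$. In the next three theorems, $\eps>0$ and
$\la\ge1$ are constants depending only on the data.

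\begin{thm}\label{thm-annuli}
Let $u$ be a Green function in a bounded domain $\Om$, with singularity at
$x_0$. If $0<t\le p+\eps$ and $B_{3\la r}\Subset\Om$, then
\[
\biggl(\fint_{B_{2r}\setm B_r}g_u^t\,d\mu\biggr)^{1/t}\simeq
\biggl(\frac{r}{\mu(B_r)}\biggr)^{1/(p-1)},
\]
with comparison constants depending only on $t$ and the data. The lower bound
holds for all $t>0$.
\end{thm}

In particular, \eqref{eq-main} holds near $x_0$ for $t\le p+\eps$ also when
$C_p(\{x_0\})>0$. Example~\ref{ex-eps} shows that in that case $\eps$ cannot be
chosen independently of the space.

The integral $I_t(x_0)$ is an energy of the Dirac measure $\delta_{x_0}$. For a
Radon measure $\nu$, $t>p-1$ and a ball $B$ of radius $r$, let
\[
\WW(\nu,B)=\int_B\int_0^r
\biggl(\frac{\rho\,\nu(B(y,\rho))}{\mu(B(y,\rho))}\biggr)^{t/(p-1)-1}
d\rho\,d\nu(y).
\]
From now on, superharmonic means $p$-superharmonic. Every superharmonic function
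$u$ has a generalized minimal $p$-weak upper gradient $G_u$ and a Riesz measure,
see Sections~\ref{sect-prelim} and~\ref{sect-riesz}. On weighted $\R^n$ these
are $|\nabla u|$ and the usual Riesz measure.

\begin{thm}\label{thm-superh}
Let $u$ be superharmonic in an open set $\Om$, with Riesz measure $\nu$, and let
$p-1<t\le p+\eps$. Then for all balls $B$ with $8B\Subset\Om$,
\begin{align}
\WW(\nu,B)&\lesssim\int_{8B}G_u^t\,d\mu,\label{eq-lower}\\
\fint_BG_u^t\,d\mu&\lesssim
\biggl(\fint_{2B}G_u^{p-1}\,d\mu\biggr)^{t/(p-1)}+\frac{\WW(\nu,4B)}{\mu(B)},
\label{eq-upper}
\end{align}
with comparison constants depending only on $t$ and the data. In particular,
$G_u\in L^t\loc(\Om)$ if and only if $\WW(\nu,B)<\infty$ for all such balls.
\end{thm}

Kinnunen--Martio~\cite{KiMa} proved that $G_u\in L^t\loc$ for every
superharmonic $u$ when $t<\theta(p-1)/(\theta-1)$, where $\theta\ge p$ is a
doubling dimension as in \eqref{eq-theta}. For weighted $\R^n$ this is in
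Heinonen--Kilpel\"ainen--Martio~\cite[Theorem~7.46]{HKM}. The exact form of
their theorem is as follows.

\begin{thm}\label{thm-all}
Let $\Om$ be a bounded open set with $C_p(X\setm\Om)>0$, and let
$p-1<t\le p+\eps$. Then $G_u\in L^t\loc(\Om)$ for every superharmonic function
$u$ in $\Om$ if and only if $I_t$ is locally bounded in $\Om$.
\end{thm}

The additional Poincar\'e inequality in \cite{BBL} is needed there because $u$
is used to test a $t$-capacity. We use instead that a unit flux passes through
every annulus. This bounds the integral of $g_u^{p-1}$ from below, and
$p-1<t_p$. The upper bound in Theorem~\ref{thm-annuli} for $t\le p$ is closely
related to the oscillation estimates on annuli in
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite[Lemma~3.4]{BBEZ} and, for Ahlfors
$p$-regular spaces, in Bonk--Capogna--Zhou~\cite{BCZ}. These were used to study
uniqueness of Green functions.

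In unweighted $\R^n$, estimates like \eqref{eq-upper} are known, usually stated
with a fractional maximal function of $\nu$. See Mingione~\cite{Min},
Phuc~\cite{Phuc} and, for $p$ close to $1$, Nguyen--Phuc~\cite{NP}. Those proofs
compare $u$ with a solution of the homogeneous equation and use strong
monotonicity of the operator, which upper gradient minimizers lack. We replace
the comparison by a truncated reverse H\"older inequality
(Proposition~\ref{prop-key}), valid for all $p>1$. Estimating gradients through
the energy between level sets goes back to Boccardo--Gallou\"et~\cite{BG}, and
the absorption in Section~\ref{sect-superh} follows Gehring~\cite{Geh}. The
treatment of the energy $\WW$ is a variant of the inequalities of
Muckenhoupt--Wheeden~\cite{MW} and Hedberg--Wolff~\cite{HW}.

The paper is organized as follows. Section~\ref{sect-prelim} collects the
background, and Section~\ref{sect-riesz} contains three flux inequalities for
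superharmonic functions. The truncated reverse H\"older inequality is obtained
in Section~\ref{sect-key} and leads to Theorem~\ref{thm-superh} in
Section~\ref{sect-superh}. Theorems~\ref{thm-main} and~\ref{thm-annuli} are
proved in Section~\ref{sect-green}, and Theorem~\ref{thm-all} in
Section~\ref{sect-all}. Two examples are given in Section~\ref{sect-ex}.

\section{Preliminaries}\label{sect-prelim}

We use the notation of \cite[Sections~2 and~6]{BBL}, and refer to \cite{BB} and
\cite{HKST} for the general theory. The space $X$ has at least two points, and
balls have positive and finite measure. It follows from the standing assumptions
that $X$ is proper and connected. By $\Om$ we always denote a nonempty open set.
Unless otherwise said, the constants in $\lesssim$ and $\simeq$ depend only on
the data and on $t$, when present.

The Newtonian space $\Np(X)$ consists of the everywhere defined $u\in L^p(X)$
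with a $p$-weak upper gradient in $L^p(X)$, and $g_u$ is the minimal one.
Functions in $\Np_0(\Om)$ belong to $\Np(X)$ and vanish outside $\Om$. The
capacity $C_p(E)$ is the infimum of $\int(|v|^p+g_v^p)\,d\mu$ over $v\in\Np(X)$
with $v\ge1$ on $E$, while $\cp(E,\Om)$ is the infimum of $\int g_v^p\,d\mu$
over $v\in\Np_0(\Om)$ with $v=1$ on $E$.

For $v,w\in\Np\loc(\Om)$ we have $g_{v+w}\le g_v+g_w$ a.e., and $g_v=g_w$ a.e.\
in $\{v=w\}$. If $0\le\eta\le1$ is Lipschitz, then by \cite[Lemma~2.18]{BB},
\begin{equation}\label{eq-convex}
g_{v+\eta(w-v)}\le(1-\eta)g_v+\eta g_w+|w-v|g_\eta\quad\text{a.e.}
\end{equation}

By doubling, there is $\theta>0$ such that
\begin{equation}\label{eq-theta}
\mu(B(y,\rho))\gtrsim(\rho/r)^\theta\mu(B(x,r))
\quad\text{if }y\in B(x,r)\text{ and }0<\rho\le r.
\end{equation}
If $B_{2r}\ne X$, then by connectedness $B_{2r}\setm B_r$ contains a ball of
radius $r/2$, so
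\begin{equation}\label{eq-annulus}
\mu(B_{2r}\setm B_r)\simeq\mu(B_r).
\end{equation}
By Haj\l asz--Koskela~\cite[Theorem~5.1]{HaKo}, $X$ supports a
$(\kappa p,p)$-Poincar\'e inequality with dilation $\la$, for some $\kappa>1$
and $\la\ge1$ depending only on the data. We use it in the following form. If
$B=B(x,r)$, $\la B\Subset\Om$, $v\in\Np\loc(\Om)$ and
$\mu(B\cap\{v=0\})\ge\vartheta\mu(B)$ with $\vartheta>0$, then
\begin{equation}\label{eq-sob}
\biggl(\fint_B|v|^{\kappa p}\,d\mu\biggr)^{1/\kappa}
\le C_\vartheta r^p\fint_{\la B}g_v^p\,d\mu .
\end{equation}

A function $u\in\Np\loc(\Om)$ is a \emph{\textup(super\/\textup)minimizer} if
\[
\int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
\quad\text{for all (nonnegative) }\phi\in\Np_0(\Om).
\]
Continuous minimizers are \emph{$p$-harmonic}. \emph{Superharmonic} functions
are the lower semicontinuous functions $u\colon\Om\to(-\infty,\infty]$, not
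identically $\infty$ in any component, which obey the comparison principle with
respect to $p$-harmonic functions \cite[Definition~6.2]{BBL}. Such a function is
finite a.e., and its truncations $u_k:=\min\{u,k\}$ are superminimizers. One
defines $G_u=g_{u_k}$ in $\{u<k\}$. Then $G_u=0$ a.e.\ on each level set of $u$,
and $G_u\in L^{p-1}\loc(\Om)$, see \cite{KiMa} or \cite[Theorem~8.1]{BBL}.

\begin{deff}\label{def-green}
(\cite[Definition~1.1]{BBLgreen})
Let $\Om\ni x_0$ be a bounded domain. A superharmonic function
$u\colon\Om\to(0,\infty]$ is a \emph{singular function} with singularity at
$x_0$ if it is $p$-harmonic in $\Om\setm\{x_0\}$, $u(x_0)=\sup_\Om u$,
$\inf_\Om u=0$, and its zero extension belongs to $\Np\loc(X\setm\{x_0\})$. It
is a \emph{Green function} if moreover
\begin{equation}\label{eq-norm}
\cp(\{u\ge k\},\Om)=k^{1-p}\quad\text{for }0<k<u(x_0).
\end{equation}
\end{deff}

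For singular functions, $G_u=g_u$ a.e., and $g_u\in L^p(\Om\setm B_r)$ for all
$r>0$. If a singular function exists in $\Om$, then $\Om\ne X$ and a positive
multiple of it is a Green function \cite[Theorem~1.3]{BBLgreen}. Finally, by
\cite[Proposition~5.3 and Theorem~6.6]{BBL}, applied with any $q\ge p$ in place
of $p$,
\begin{equation}\label{eq-cap}
C_q(\{x_0\})=0\quad\text{if and only if}\quad
\int_0^1\biggl(\frac{\rho}{\mu(B_\rho)}\biggr)^{1/(q-1)}d\rho=\infty.
\end{equation}

\section{Riesz measures and flux inequalities}\label{sect-riesz}

\emph{In Sections~\ref{sect-riesz}--\ref{sect-superh}, $u$ is superharmonic in
$\Om$ and $G=G_u$.}

\medskip

Let $\phi\in\Np_0(\Om)$ have compact support in $\Om$ and satisfy
$G^{p-1}g_\phi\in L^1(\Om)$. Put $G_{u+\phi}=g_{u_k+\phi}$ in $\{u<k\}$ and
\[
E(\phi)=\frac1p\int_\Om(G_{u+\phi}^p-G^p)\,d\mu .
\]
As $|G_{u+\phi}-G|\le g_\phi$, the integrand is dominated by the integrable
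function $p(G+g_\phi)^{p-1}g_\phi$. The functional $E$ is convex and $E(0)=0$.
If $\phi\ge0$, then
\[
0\le\int_\Om(g_{u_k+\phi}^p-g_{u_k}^p)\,d\mu
=\int_{u<k}(G_{u+\phi}^p-G^p)\,d\mu+\int_{u\ge k}g_\phi^p\,d\mu,
\]
and letting $k\to\infty$ shows that $E(\phi)\ge0$.

Let $\TT$ be the linear span of the functions $\eta\psi(u)$, where
$\eta\in\Lipc(\Om)$ and $\psi\colon\R\to\R$ is Lipschitz with compactly
supported derivative. Here $\psi(\infty)$ is the limit of $\psi$ at $\infty$.
Since $\psi(u)=\psi(u_k)$ for large $k$, $E$ is defined on $\TT$. Note that
$\Lipc(\Om)\subset\TT$.

\begin{deff}\label{def-riesz}
A Radon measure $\nu$ on $\Om$ is a \emph{Riesz measure} of $u$ if there is a
linear functional $L\le E$ on $\TT$ such that $L(\phi)\ge0$ whenever $\phi\ge0$,
and $L(\eta)=\int\eta\,d\nu$ for $\eta\in\Lipc(\Om)$.
\end{deff}

On weighted $\R^n$, $E$ is G\^ateaux differentiable. This forces
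$L(\phi)=\int|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,d\mu$, so $\nu$ is the
usual Riesz measure. In general we do not claim uniqueness, and our results hold
for every choice of $\nu$. The definition is modelled on the multivalued
distributional divergence of Gigli--Mondino~\cite{GM}. Existence is a routine
application of the Hahn--Banach theorem.

\begin{lem}\label{lem-exist}
There is a Riesz measure of $u$.
\end{lem}

\begin{proof}
For $\phi\in\TT$, let
$P(\phi)=\inf\{E(\tau\zeta)/\tau:\tau>0,\ \phi\le\zeta\in\TT\}$.
For such $\tau$ and $\zeta$, convexity gives
\[
0\le(1+\tau)E\Bigl(\frac{\tau}{1+\tau}(\zeta-\phi)\Bigr)
\le E(\tau\zeta)+\tau E(-\phi).
\]
Thus $-E(-\phi)\le P(\phi)\le E(\phi)$. Clearly $P$ is positively homogeneous.
It is subadditive, because
$E(\tau(\zeta_1+\zeta_2))/\tau\le
E(\tau_1\zeta_1)/\tau_1+E(\tau_2\zeta_2)/\tau_2$
when $1/\tau=1/\tau_1+1/\tau_2$. Hence there is a linear $L\le P$. If
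$\phi\le0$, then $L(\phi)\le P(\phi)\le E(0)=0$. So $L$ is positive, and its
restriction to $\Lipc(\Om)$ is given by a Radon measure.
\end{proof}

From now on, $\nu$ is a Riesz measure of $u$.

\begin{lem}\label{lem-flux}
If $0\le\eta\in\Lipc(\Om)$ and $-\infty<a<b<\infty$, then
\begin{align}
\int\eta\,d\nu&\le\int G^{p-1}g_\eta\,d\mu,\label{eq-F0}\\
\frac1{b-a}\int_{a<u<b}\eta G^p\,d\mu
&\le\int\eta\,d\nu+\int_{u>a}G^{p-1}g_\eta\,d\mu,\label{eq-F1}\\
\frac1{b-a}\int_{a<u<b}\eta G^p\,d\mu
&\le\int_{u<b}G^{p-1}g_\eta\,d\mu.\label{eq-F2}
\end{align}
\end{lem}

\begin{proof}
Suppose that $\phi\in\TT$ and $G_{u+\tau\phi}\le G+\tau Z$ for small $\tau>0$,
where $Z\in L^p(\Om)$ and $G^{p-1}Z\in L^1(\Om)$. Dividing
$L(\tau\phi)\le E(\tau\phi)$ by $\tau$ and using dominated convergence, we get
$L(\phi)\le\int G^{p-1}Z\,d\mu$. The choice $\phi=\eta$, $Z=g_\eta$ gives
\eqref{eq-F0}.

Let $\psi(\xi)=\min\{(\xi-a)_+,b-a\}$, $c\in\{0,b-a\}$ and
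$\phi=\eta(c-\psi(u))$. Apply \eqref{eq-convex} to $v=u_k$ and
$w=u_k+c-\psi(u_k)$, $k>b$, with $\tau\eta$ in place of $\eta$. Since $g_w=0$
a.e.\ in $\{a<u<b\}$ and $g_w=g_v$ a.e.\ elsewhere, we can take
$Z=-\eta G\chi_{\{a<u<b\}}+|c-\psi(u)|g_\eta$. Hence
\[
\int_{a<u<b}\eta G^p\,d\mu\le-L(\phi)+\int|c-\psi(u)|G^{p-1}g_\eta\,d\mu .
\]
For $c=0$, the positivity of $L$ gives $-L(\phi)\le(b-a)L(\eta)$, and
\eqref{eq-F1} follows. For $c=b-a$ we have $L(\phi)\ge0$, which yields
\eqref{eq-F2}.
\end{proof}

\section{A truncated reverse H\"older inequality}\label{sect-key}

We first turn bounds for the energy between level sets into a bound for
$G^{p-1}$.

\begin{lem}\label{lem-level}
Let $B=B(x,r)$ with $\la B\Subset\Om$, let $v=\pm(u-m)$ with $m\in\R$, and let
$\vartheta,l,F>0$. Assume that $\mu(B\cap\{v\le0\})\ge\vartheta\mu(B)$ and
\[
\int_{\la B\cap\{a<v<b\}}G^p\,d\mu\le F(b-a)\quad\text{whenever }l\le a<b.
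\]
Then, with a constant also depending on $\vartheta$,
\[
\int_{B\cap\{v>2l\}}G^{p-1}\,d\mu\lesssim
rF\biggl(\frac{r^pF}{l^{p-1}\mu(B)}\biggr)^{(\kappa-1)/p}.
\]
\end{lem}

\begin{proof}
For $h\ge l$, write $\xi_h=r^pF/(h^{p-1}\mu(B))$. By \eqref{eq-sob}, applied to
$\min\{(v-h)_+,h\}$, we have
$\mu(B\cap\{v\ge2h\})\lesssim\mu(B)\xi_h^\kappa$. So by H\"older's inequality,
\[
\int_{B\cap\{2h<v<4h\}}G^{p-1}\,d\mu
\lesssim(hF)^{1-1/p}(\mu(B)\xi_h^\kappa)^{1/p}=rF\xi_h^{(\kappa-1)/p}.
\]
Now sum over $h=2^jl$, $j=0,1,\ldots$\,.
\end{proof}

The point of the next result is that $C_0$ does not depend on $\La$.

\begin{prop}\label{prop-key}
There are $\sigma\ge2$ and $C_0>0$, depending only on the data, with the
following property. If $B=B(x,r)$, $\sigma B\Subset\Om$, $h>0$, $\La\ge1$,
\[
\fint_{\sigma B}G^{p-1}\,d\mu\le h^{p-1}\quad\text{and}\quad
\frac{r\nu(\sigma B)}{\mu(\sigma B)}\le\frac{h^{p-1}}{\La},
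\]
then
\[
\fint_BG^{p-1}\min\{G,\La h\}\,d\mu\le C_0h^p.
\]
\end{prop}

\begin{proof}
Let $\alpha=(p-1)(\kappa-1)/p$, fix an integer $N\ge2/\alpha$, and put
$\sigma=(2\la)^{N+1}$ and $B^j=(2\la)^jB$. Replacing $d$, $\mu$, $u$ and $\nu$
by $d/r$, $\mu/\mu(\sigma B)$, $u/(rh)$ and $rh^{1-p}\nu/\mu(\sigma B)$ affects
neither the data nor Lemma~\ref{lem-flux}. We may therefore assume that
$r=h=\mu(\sigma B)=1$. Then $\mu(B)\simeq1$ and $\nu(\sigma B)\le1/\La$.

Let $m$ be a median of $u$ in $B$, and let $v$ be either $u-m$ or $m-u$. Then
$\mu(B^j\cap\{v\le0\})\ge\frac12\mu(B)\gtrsim\mu(B^j)$ for $j\le N$. Set
\[
f_j(l)=\int_{B^j\cap\{v>l\}}G^{p-1}\,d\mu\le1,\qquad l\ge0,\ 0\le j\le N+1.
\]
For $j\le N$, take a $1$-Lipschitz function $0\le\eta\le1$ which equals $1$ in
$\la B^j$ and vanishes outside $B^{j+1}$. By \eqref{eq-F1} if $v=u-m$, and by
\eqref{eq-F2} if $v=m-u$,
\begin{equation}\label{eq-strip}
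\int_{\la B^j\cap\{a<v<b\}}G^p\,d\mu\le(b-a)\Bigl(\frac1\La+f_{j+1}(l)\Bigr)
\quad\text{when }0\le l\le a<b.
\end{equation}
Lemma~\ref{lem-level}, with $F=1/\La+f_{j+1}(l)\le2$, now gives
\[
f_j(2l)\lesssim l^{-\alpha}\Bigl(\frac1\La+f_{j+1}(l)\Bigr),\qquad l\ge1.
\]
Using this for $j=N,N-1,\ldots,1$, we obtain
$f_1(2^Nl)\lesssim1/\La+l^{-N\alpha}$ for $l\ge1$. As $f_1\le1$, it follows that
\[
f_1(l)\lesssim\frac1\La+\frac1{(1+l)^2}\quad\text{for all }l\ge0.
\]
Let $K$ be an integer with $\La\le K\le2\La$. By \eqref{eq-strip} with $j=0$,
\[
\int_{B\cap\{v>0\}}G^{p-1}\min\{G,\La\}\,d\mu
\le\sum_{i=0}^{K-1}\Bigl(\frac1\La+f_1(i)\Bigr)+\La f_1(K)\lesssim1.
\]
Adding the estimates for the two choices of $v$ completes the proof.
\end{proof}

\section{Integrability of gradients of superharmonic functions}
\label{sect-superh}

\emph{In this section, $t>p-1$, $s=t/(p-1)$ and
$D(y,\rho)=\rho\nu(B(y,\rho))/\mu(B(y,\rho))$.}

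\medskip

We begin with the lower bound, in a form that is needed again in
Section~\ref{sect-all}.

\begin{prop}\label{prop-lower}
Estimate \eqref{eq-lower} holds for every $t>p-1$ and every Radon measure $\nu$
which satisfies \eqref{eq-F0} for all $0\le\eta\in\Lipc(\Om)$.
\end{prop}

\begin{proof}
Let $B$ have radius $r$, let $f=G^{p-1}\chi_{8B}$, and let $Mf$ be its
noncentred Hardy--Littlewood maximal function. Using \eqref{eq-F0} with
$\eta=\min\{1,(2-d(y,\cdot)/\rho)_+\}$, we get
\begin{equation}\label{eq-nu-f}
\rho\nu(B(y,\rho))\le\int_{B(y,2\rho)}f\,d\mu
\quad\text{for }y\in B\text{ and }0<\rho\le3r.
\end{equation}
For $h>0$, let $\ell_h(y)$ be the Lebesgue measure of
$\{\rho\in(0,r):D(y,\rho)>h\}$. For each $y\in B$ with $\ell_h(y)>0$, choose
$\rho_y\in(\frac12\ell_h(y),r)$ with $D(y,\rho_y)>h$. By \eqref{eq-nu-f},
$Mf>ch$ in $B(y,\rho_y)$, where $c>0$ depends only on the data.

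The basic covering lemma provides countably many disjoint balls
$B^i=B(y_i,\rho_i)$ from this family, such that each $B(y,\rho_y)$ meets some
$B^i$ with $\rho_y\le2\rho_i$. In that case $y\in3B^i$ and
$\ell_h(y)\le4\rho_i$. Hence, by \eqref{eq-nu-f} again,
\[
\int_B\ell_h\,d\nu\le4\sum_i\rho_i\nu(3B^i)\lesssim\sum_i\int_{6B^i}f\,d\mu
\lesssim\sum_i\int_{B^i}Mf\,d\mu\le\int_{Mf>ch}Mf\,d\mu.
\]
Since $s>1$, Cavalieri's principle and the maximal theorem show that
\[
\WW(\nu,B)=(s-1)\int_0^\infty h^{s-2}\int_B\ell_h\,d\nu\,dh
\lesssim\int_X(Mf)^s\,d\mu\lesssim\int_Xf^s\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-superh}]
It remains to prove \eqref{eq-upper}. The last assertion then follows, as
$G\in L^{p-1}\loc(\Om)$. Let $B=B(x,R)$ and, with $\theta$ from
\eqref{eq-theta},
\[
\delta(y)=(2R-d(x,y))_+,\qquad\omega=(\delta/2R)^\theta,\qquad
g=\omega^{1/(p-1)}G,
\]
where $g=0$ outside $2B$. Also let
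\[
H(z)^t=\int_0^{2R}
\biggl(\frac{\rho\,\nu(2B\cap B(z,\rho))}{\mu(B(z,\rho))}\biggr)^s
\frac{d\rho}{\rho}.
\]
Write the $s$th power as the product of a first and an $(s-1)$th power. Fubini's
theorem and doubling then give
\begin{equation}\label{eq-H}
\int_XH^t\,d\mu\lesssim\int_0^{2R}\int_{2B}D(y,2\rho)^{s-1}\,d\nu(y)\,d\rho
\le\WW(\nu,4B).
\end{equation}

\emph{Step} 1: \emph{A covering.} If $y\in2B$ and
$\rho\ge\delta(y)/(10\sigma)$, then $\delta\le11\sigma\rho$ in $B(y,\rho)$. By
\eqref{eq-theta}, we thus have $\omega\lesssim\mu(B(y,\rho))/\mu(2B)$ there.
Consequently, for such $y$ and $\rho$,
\[
\fint_{B(y,\rho)}g^{p-1}\,d\mu\le h_0^{p-1}:=C_1\fint_{2B}G^{p-1}\,d\mu,
\]
where $C_1$ depends only on the data.

Let $h>h_0$. For every Lebesgue point $y$ of $g^{p-1}$ with $g(y)>h$, we can
therefore find $\rho_y<\delta(y)/(10\sigma)$ such that
\begin{equation}\label{eq-stop}
\fint_{B(y,\rho_y)}g^{p-1}\,d\mu>h^{p-1}\ge\fint_{B(y,\rho)}g^{p-1}\,d\mu
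\quad\text{for all }\rho\ge2\rho_y.
\end{equation}
Choose disjoint balls $B^i=B(y_i,\rho_i)$ among the $B(y,\rho_y)$, so that the
balls $5B^i$ cover almost all of $\{g>h\}$. Note that $5\sigma B^i\Subset2B$ and
that $2^{-\theta}\le\omega/\omega(y_i)\le2^\theta$ in $5\sigma B^i$.

\emph{Step} 2: \emph{A level set inequality.} Let $\La\ge1$. Suppose first that
\begin{equation}\label{eq-good}
\frac{5\rho_i\nu(5\sigma B^i)}{\mu(5\sigma B^i)}\le\frac{h^{p-1}}{\La}.
\end{equation}
By \eqref{eq-stop}, Proposition~\ref{prop-key} applies to $5B^i$ with
$h'=(2^\theta/\omega(y_i))^{1/(p-1)}h\ge h$ in place of $h$. Since
$g\lesssim Gh/h'$ in $5B^i$, it gives
\[
\int_{5B^i}g^{p-1}\min\{g,\La h\}\,d\mu\lesssim h^p\mu(B^i)
\le2h\int_{B^i\cap\{g>ch\}}g^{p-1}\,d\mu .
\]
Here $c=2^{-1/(p-1)}$, and the last step follows from the first inequality in
\eqref{eq-stop}.

Suppose instead that \eqref{eq-good} fails. For $z\in B^i$ and
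$6\sigma\rho_i<\rho<10\sigma\rho_i$ we have $5\sigma B^i\subset B(z,\rho)$ and
$\rho<2R$. Hence $H>c'h$ in $B^i$, where $c'>0$ depends only on $\La$, $t$ and
the data. Moreover, by \eqref{eq-stop},
\[
\int_{5B^i}g^{p-1}\min\{g,\La h\}\,d\mu\le\La h^p\mu(5B^i)
\lesssim\La h^p\mu(B^i).
\]
Summing over $i$, we obtain for all $h>h_0$ that
\begin{equation}\label{eq-level}
\int_{g>h}g^{p-1}\min\{g,\La h\}\,d\mu
\le C_2h\int_{g>ch}g^{p-1}\,d\mu+C_2\La h^p\mu(\{H>c'h\}),
\end{equation}
where $C_2$ depends only on the data.

\emph{Step} 3: \emph{Absorption.} Put $C_3=C_2/c^2$ and
$\eps=\min\{1,1/(4C_3)\}$. Let $p-1<t\le p+\eps$, so that
$\beta:=t-p+1\in(0,1+\eps]$. As $\La\to\infty$, the integral
\[
J=\int_{1/\La}^1\tau^{\beta-2}\,d\tau
\]
tends to $\infty$ if $\beta\le1$, and to $1/(\beta-1)\ge4C_3$ if $\beta>1$. We
can thus fix $\La$, depending only on $t$ and the data, so that
$J\ge2C_3/\beta$.

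For $k>h_0$, let $g_k=\min\{g,k\}$ and $Y=\int g^{p-1}g_k^\beta\,d\mu$, which is
finite. Multiply \eqref{eq-level} by $h^{\beta-2}$ and integrate over
$h_0<h<k$. At a point where $g_k>\La h_0$,
\[
\int_{h_0}^{g_k}\min\{g,\La h\}h^{\beta-2}\,dh
\ge g_k\int_{g_k/\La}^{g_k}h^{\beta-2}\,dh=Jg_k^\beta .
\]
We also have
$\int_0^{\min\{k,g/c\}}h^{\beta-1}\,dh\le g_k^\beta/(\beta c^2)$ everywhere. So
by Fubini's theorem,
\[
J\biggl(Y-(\La h_0)^\beta\int g^{p-1}\,d\mu\biggr)
\le\frac{C_3}{\beta}Y+C\int_XH^t\,d\mu .
\]
Absorbing the term $C_3Y/\beta$ and letting $k\to\infty$ shows that
\[
\int g^t\,d\mu\lesssim h_0^t\mu(2B)+\int_XH^t\,d\mu .
\]
As $g\simeq G$ in $B$, this and \eqref{eq-H} prove \eqref{eq-upper}.
\end{proof}

\section{Integrability of gradients of Green functions}\label{sect-green}

\emph{Until Corollary~\ref{cor-poles}, $u$ is a Green function in a bounded
domain $\Om$, with singularity at $x_0$, extended by zero outside $\Om$.}

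\medskip

The energy identity behind the first part of the next lemma is known
\cite{BBLgreen}, but it comes out of the same argument as the second part.

\begin{lem}\label{lem-dirac}
We have $\int_{a<u<b}g_u^p\,d\mu\le b-a$ whenever $a<b$. Moreover,
$\delta_{x_0}$ is a Riesz measure of $u$.
\end{lem}

\begin{proof}
Let $0<k\le u(x_0)$ be finite. Put $K=\{u\ge k\}$ if $k<u(x_0)$, and
$K=\{x_0\}$ otherwise. Note that $u_k\in\Np_0(\Om)$. If $v\in\Np_0(\Om)$ and
$v=k$ on $K$, then $v-u_k\in\Np_0(\Om\setm\{x_0\})$, and $u=u_k$ wherever
$v\ne u_k$. The $p$-harmonicity of $u$ therefore implies that
$\int g_{u_k}^p\,d\mu\le\int g_v^p\,d\mu$. Together with \eqref{eq-norm}, this
gives $\int g_{u_k}^p\,d\mu=k$ for $k<u(x_0)$, and by monotone convergence also
for $k=u(x_0)$. The first claim follows. By homogeneity we also see that if
$\phi\in\Np_0(\Om)$ equals a constant $c$ on $K$, then
\begin{equation}\label{eq-subgrad}
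\int(g_{u_k+\phi}^p-g_{u_k}^p)\,d\mu\ge k(|1+c/k|^p-1)\ge pc.
\end{equation}

For the second claim we must show that $L(\phi):=\phi(x_0)\le E(\phi)$ for
$\phi\in\TT$. If $u(x_0)<\infty$, this is \eqref{eq-subgrad} with $k=u(x_0)$. So
let $u(x_0)=\infty$.

We first check that $K$ shrinks to $\{x_0\}$ as $k\to\infty$. Let
$B_{2r}\Subset\Om$, $m=\sup_{B_{2r}\setm B_r}u<\infty$ and
$v=(u-m)_+\chi_{X\setm B_r}\in\Np_0(\Om\setm\{x_0\})$. Comparing $u$ with $u-v$
shows that $g_v=0$ a.e. Hence $v=0$ a.e., by the Poincar\'e inequality, and thus
$u\le m$ outside $B_r$ by continuity.

Now let $\phi\in\TT$ and $c=\phi(x_0)$. Since $u(x)\to\infty$ as $x\to x_0$, the
function $\phi$ is continuous at $x_0$. Let $\phi_j=\Psi_j(\phi)$, where
$\Psi_j(\xi)=\int_0^\xi\chi_{\{|\tau-c|>1/j\}}\,d\tau$. Then $\phi_j=\Psi_j(c)$
near $x_0$, and so on $K$ for large $k$. Letting $k\to\infty$ in
\eqref{eq-subgrad} gives $E(\phi_j)\ge\Psi_j(c)$. Moreover,
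$g_{\phi_j}\le g_\phi$ and
$g_{\phi-\phi_j}\le g_\phi\chi_{\{0<|\phi-c|\le1/j\}}\to0$ a.e. By dominated
convergence, $E(\phi)=\lim_jE(\phi_j)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-annuli}]
Let $A=B_{2r}\setm B_r$ and $h=(r/\mu(B_r))^{1/(p-1)}$. By \eqref{eq-annulus},
$\mu(A)\simeq\mu(B_r)$. Let $m$ be a median of $u$ in $B_{3r}$, and let $l=rh$,
so that $l^{p-1}\mu(B_r)=r^p$. By Lemma~\ref{lem-dirac}, we can apply
Lemma~\ref{lem-level} with $F=1$ to $\pm(u-m)$. Using also H\"older's inequality
on $\{|u-m|\le2l\}$, we get
\[
\int_{B_{3r}}g_u^{p-1}\,d\mu\lesssim r+(4l)^{1-1/p}\mu(B_{3r})^{1/p}\lesssim r.
\]
Cover $A$ by a bounded number of balls $B$ with centres in $A$ and radius $r/8$.
Then $8B\subset B_{3r}$ and $\WW(\delta_{x_0},4B)=0$, since $x_0\notin4B$. Thus
\eqref{eq-upper} gives $\fint_Ag_u^{p+\eps}\,d\mu\lesssim h^{p+\eps}$. The upper
bound follows for all $t\le p+\eps$ by H\"older's inequality.

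Conversely, \eqref{eq-F0} with $\nu=\delta_{x_0}$ and
$\eta=\min\{1,(2-d(x_0,\cdot)/r)_+\}$ shows that $\int_Ag_u^{p-1}\,d\mu\ge r$.
Choose $c>0$, depending only on the data, so that $(ch)^{p-1}\mu(A)\le r/2$.
H\"older's inequality and the upper bound for $t=p$ yield
\[
\frac r2\le\int_{A\cap\{g_u>ch\}}g_u^{p-1}\,d\mu
\lesssim h^{p-1}\mu(B_r)^{1-1/p}\mu(A\cap\{g_u>ch\})^{1/p}.
\]
Hence
\begin{equation}\label{eq-portion}
\mu(A\cap\{g_u>ch\})\gtrsim\mu(B_r),
\end{equation}
which gives the lower bound for every $t>0$.
\end{proof}

Recall that $f$ belongs to the Lorentz space $L^{t,\gamma}$ if
$\xi^{1/t}f^*(\xi)\in L^\gamma((0,\infty),d\xi/\xi)$, where $f^*$ is the
nonincreasing rearrangement of $f$. In particular, $L^{t,t}=L^t$.

\begin{thm}\label{thm-lorentz}
Let $0<t<\infty$, $0<\gamma\le\infty$ and $B_{3\la r_0}\Subset\Om$. Put
\[
r_k=2^{-k}r_0,\qquad\mu_k=\mu(B_{r_k}),\qquad
a_k=\mu_k^{1/t}(r_k/\mu_k)^{1/(p-1)}.
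\]
If $g_u\in L^{t,\gamma}(B_{r_0})$, then $\{a_k\}_{k=0}^\infty\in\ell^\gamma$.
The converse is true if $t<p+\eps$, and for all $t$ if $C_p(\{x_0\})=0$.
\end{thm}

\begin{proof}
Let $f=g_u\chi_{B_{r_0}}$. By \eqref{eq-annulus}, the ratios $\mu_k/\mu_{k+1}$
lie in a compact subset of $(1,\infty)$. So for any fixed $b>0$, we have
$f\in L^{t,\gamma}$ if and only if
$\{\mu_k^{1/t}f^*(b\mu_k)\}_k\in\ell^\gamma$. By \eqref{eq-portion},
$\mu_k^{1/t}f^*(b\mu_k)\gtrsim a_k$ when $b$ is small, which proves the first
claim.

Let $t<T:=p+\eps$. Chebyshev's inequality outside $B_{r_k}$ and
Theorem~\ref{thm-annuli} give
\[
\bigl(\mu_k^{1/t}f^*(2\mu_k)\bigr)^T
\le\mu_k^{T/t-1}\int_{B_{r_0}\setm B_{r_k}}g_u^T\,d\mu
\lesssim\sum_{j<k}\Bigl(\frac{\mu_k}{\mu_j}\Bigr)^{T/t-1}a_j^T .
\]
The right-hand side is dominated by the convolution of $\{a_j^T\}_j$ with a
geometrically decaying sequence. Such a convolution is bounded on
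$\ell^{\gamma/T}$ for every $0<\gamma\le\infty$, so the converse holds for
$t<T$.

Finally, if $t>p$ and $\{a_k\}_k$ is bounded, then
\[
\sum_kr_k(r_k/\mu_k)^{1/(p-1)}=\sum_k\mu_k^{1-p/t}a_k^p<\infty,
\]
and $C_p(\{x_0\})>0$ by \eqref{eq-cap}. So for $t>p$ there is nothing to prove
when $C_p(\{x_0\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $u$ is a Green function. Since
$a_k^t=r_k(r_k/\mu_k)^{t/(p-1)-1}$, doubling shows that $\sum_ka_k^t<\infty$ if
and only if $I_t(x_0)<\infty$. As $g_u\in L^p(\Om\setm B_{r_0})$,
Theorem~\ref{thm-lorentz} proves \eqref{eq-main} for $t\le p$. By
\eqref{eq-cap}, both conditions in \eqref{eq-main} fail for $t=p$. By H\"older's
inequality they then fail for all $t>p$.

Since $t_p>p-1$, it is enough to consider $t>p-1$ in the remaining parts. Write
$t=q(p-1)/(q-1)$ with $q>1$. Then
\[
a_k^t=(r_k^q/\mu_k)^{1/(q-1)}.
\]
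If $t<t_p$, then $q>\uso$ and this sequence decays geometrically. If $t>t_p$,
then $q<\uso$ and it is unbounded. This proves \ref{m-a}. For $t=t_p$ we have
$q=\uso\ge p$ and $t_p\le p$. So \ref{m-b} follows from \eqref{eq-main} and
\eqref{eq-cap}, while \ref{m-c} is the case $\gamma=\infty$ of
Theorem~\ref{thm-lorentz}.
\end{proof}

We also obtain the corresponding strengthening of \cite[Theorem~1.3]{BBL}.

\begin{cor}\label{cor-poles}
Let $\Om\ni x_0$ be open, and let $u$ be $p$-harmonic in $\Om\setm\{x_0\}$ with
$\lim_{x\to x_0}u(x)=\infty$. Then the conclusions of Theorem~\ref{thm-main}
hold with $L^t\loc(\Om)$ and $L^{t_p,\infty}\loc(\Om)$ in place of $L^t(\Om)$
and $L^{t_p,\infty}(\Om)$.
\end{cor}

\begin{proof}
By \cite[Theorems~1.3 and~10.1]{BBLgreen}, $C_p(\{x_0\})=0$ and there are $a>0$
and $b\in\R$ such that $au+b$ is a Green function, with singularity at $x_0$, in
some bounded domain contained in $\Om$. Apply Theorem~\ref{thm-main} in that
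domain and note that $g_u\in L^p\loc(\Om\setm\{x_0\})$.
\end{proof}

\section{Optimal integrability for all superharmonic functions}\label{sect-all}

\emph{In this section, $\Om$ is bounded and $C_p(X\setm\Om)>0$.}

\medskip

For the necessity part of Theorem~\ref{thm-all} we need superharmonic functions
with infinitely many poles. We construct them by approximation, in the spirit of
Boccardo--Murat~\cite{BM}, using the following known facts.
\begin{enumerate}
\item\label{k-a} The space $\Np_0(\Om)$ is reflexive \cite[Theorem~4.48]{Che}
and compactly embedded in $L^p(\Om)$ \cite[Theorem~8.1]{HaKo}. Moreover,
$\|v\|_{L^p}\le C_\Om\|g_v\|_{L^p}$ for $v\in\Np_0(\Om)$
\cite[Corollary~5.54]{BB}.
\item\label{k-b} If $w_j,w\in\Np\loc(\Om)$, $w_j\to w$ in $L^p(\Om)$ and
$g_{w_j}\to g$ weakly in $L^p(\Om)$, then $g\ge g_w$ a.e.\
\cite[Section~7.3]{HKST}.
\item\label{k-c} Every superminimizer has a superharmonic representative. If the
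lower limit of a sequence of nonnegative superharmonic functions is finite a.e.,
then it agrees a.e.\ with a superharmonic function. The latter follows from the
fundamental convergence theorem \cite{BBP} and the convergence theorem for
increasing sequences, see \cite[Chapter~9]{BB}.
\end{enumerate}

\begin{lem}\label{lem-poles}
Let $\nu=\sum_{i=1}^\infty2^{-i}\delta_{x_i}$, where the points $x_i$ lie in a
compact subset of $\Om$. Then there is a superharmonic function $u$ in $\Om$
such that \eqref{eq-F0} holds, with $G=G_u$, for all $0\le\eta\in\Lipc(\Om)$.
\end{lem}

\begin{proof}
Let $f_j=\sum_{i\le j}2^{-i}\chi_{B(x_i,1/j)}/\mu(B(x_i,1/j))$. By \ref{k-a},
the convex functional $\int_\Om(g_v^p-pf_jv)\,d\mu$ has a minimizer $v_j$ in
$\Np_0(\Om)$. Replacing $v_j$ by $|v_j|$, we may assume that $v_j\ge0$. It is a
superminimizer, and we choose its superharmonic representative. Compare $v_j$
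with $v_j+\tau\eta$ and with $v_j-\tau\min\{(v_j-a)_+,b-a\}$, and let
$\tau\searrow0$. This gives
\begin{equation}\label{eq-vj}
\int\eta f_j\,d\mu\le\int g_{v_j}^{p-1}g_\eta\,d\mu
\quad\text{and}\quad
\int_{a<v_j<b}g_{v_j}^p\,d\mu\le b-a
\end{equation}
for $0\le\eta\in\Lipc(\Om)$ and $0\le a<b$.

By \ref{k-a}, the sequence $\{\min\{v_j,k\}\}_j$ is bounded in $\Np_0(\Om)$ for
each $k>0$, and $\mu(\{v_j\ge k\})\le C_\Om^pk^{1-p}$. A diagonal argument and
\ref{k-c} provide a subsequence which converges a.e.\ to a superharmonic
function $u$.

Let $B$ be a ball with $\la B\Subset\Om$, and take $m>0$ so large that
$\mu(\{v_j>m\})\le\frac12\mu(B)$ for all $j$. Lemma~\ref{lem-level}, applied to
$v_j-m$ with $F=1$, shows that
\begin{equation}\label{eq-tail}
\lim_{k\to\infty}\sup_j\int_{B\cap\{v_j>k\}}g_{v_j}^{p-1}\,d\mu=0.
\end{equation}

Fix $k$ and let $w_j=\min\{v_j,k\}$ and $w=\min\{u,k\}$. Choose
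$\tau_j\searrow0$ so that the sets $E_j=\{w_j<w+\tau_j\}\subset\Om$ satisfy
$\mu(\Om\setm E_j)\to0$. Let $z_j=(w+\tau_j-w_j)_+$, which tends to $0$ in
$L^p(\Om)$, and let $0\le\eta\in\Lipc(\Om)$. Test the superminimizer $w_j$ with
$\tau\eta z_j$, use \eqref{eq-convex} and let $\tau\searrow0$. We obtain
\[
\int_{E_j}\eta g_{w_j}^{p-1}(g_{w_j}-g_w)\,d\mu
\le\int z_jg_{w_j}^{p-1}g_\eta\,d\mu\to0.
\]
On the other hand, $\{g_{w_j}\}_j$ is bounded in $L^p(\Om)$, so \ref{k-b} and
$\mu(\Om\setm E_j)\to0$ imply that
\[
\liminf_{j\to\infty}\int_{E_j}\eta g_w^{p-1}(g_{w_j}-g_w)\,d\mu\ge0.
\]
Subtracting, we see that the integral over $E_j$ of the nonnegative function
$\eta(g_{w_j}^{p-1}-g_w^{p-1})(g_{w_j}-g_w)$ tends to $0$. Hence
$g_{w_j}\to g_w$ locally in measure. By the $L^p$-bound,
$g_{w_j}^{p-1}\to g_w^{p-1}$ in $L^1\loc(\Om)$. Since $g_w\le G_u$, it follows
from \eqref{eq-vj} and \eqref{eq-tail} that
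\[
\int\eta\,d\nu=\lim_{j\to\infty}\int\eta f_j\,d\mu
\le\limsup_{j\to\infty}\int g_{v_j}^{p-1}g_\eta\,d\mu
\le\int G_u^{p-1}g_\eta\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Let $s=t/(p-1)$. Assume that $I_t$ is locally bounded, and let $u$ be
superharmonic with a Riesz measure $\nu$ given by Lemma~\ref{lem-exist}. For
balls $B$ of radius at most $1$ with $8B\Subset\Om$,
\[
\WW(\nu,B)\le\nu(2B)^s\sup_BI_t<\infty.
\]
Thus $G_u\in L^t\loc(\Om)$ by \eqref{eq-upper}.

Conversely, assume that $I_t$ is unbounded on a ball $B$ of radius $r\le1$ with
$8B\Subset\Om$. The part of the integral $I_t(x)$ over $(r,1)$ is bounded for
$x\in B$. So there are $x_i\in B$, not necessarily distinct, such that
\[
\int_0^r\biggl(\frac{\rho}{\mu(B(x_i,\rho))}\biggr)^{s-1}d\rho\ge i2^{is},
\qquad i=1,2,\ldots.
\]
The measure $\nu=\sum_i2^{-i}\delta_{x_i}$ then satisfies $\WW(\nu,B)\ge i$ for
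every $i$. By Proposition~\ref{prop-lower}, the function $u$ from
Lemma~\ref{lem-poles} has $G_u\notin L^t(8B)$.
\end{proof}

In particular, the critical exponent is determined by lower bounds for the
measures of balls, and not by the doubling dimension.

\begin{cor}\label{cor-exponent}
Let $q\ge p$ and $t^*=q(p-1)/(q-1)$. If $\mu(B(x,r))\gtrsim r^q$ for $0<r\le1$,
locally uniformly in $x\in\Om$, then $G_u\in L^t\loc(\Om)$ for all $0<t<t^*$ and
all superharmonic $u$ in $\Om$. Otherwise there is a superharmonic $u$ in $\Om$
with $G_u\notin L^{t^*}\loc(\Om)$.
\end{cor}

\begin{proof}
In the first case, $I_t$ is locally bounded for $p-1<t<t^*$. In the second case
$I_{t^*}$ is not, because
$I_{t^*}(x)\gtrsim(r^q/\mu(B(x,r)))^{1/(q-1)}$ for $0<r\le1$.
\end{proof}

\section{Examples}\label{sect-ex}

The first example shows that for each $t>p$ there is a space in which the upper
bounds in Theorems~\ref{thm-annuli} and~\ref{thm-superh} fail. It also shows
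that when $C_p(\{x_0\})>0$, the growth of $\mu(B_r)$ alone cannot decide whether
$g_u\in L^t$ for such $t$.

\begin{example}\label{ex-eps}
Given $t>p$, choose $0<\alpha<p-1$ with $\alpha(t/(p-1)-1)\ge1$. Let
$S=\{\pm2^j:j\in\mathbf Z\}$ and equip $\R$ with $d\mu=w\,dx$, where
\[
w(x)=(\operatorname{dist}(x,S)/|x|)^\alpha\le1.
\]
Since $w(2x)=w(x)$, the averages of $w$ and $w^{-1/(p-1)}$ over an interval $I$
are comparable to $1$ when $|I|\ge\frac1{10}\operatorname{dist}(I,0)$. On any
other interval, $w$ is comparable to a multiple of $|x-y|^\alpha$ for some
$y\in S$. So $w$ is a Muckenhoupt $A_p$-weight, and hence $\mu$ is doubling and
supports a $p$-Poincar\'e inequality, see \cite{BBK}.

Let $x_0=0$. Then $\mu(B_r)\simeq r$ and $I_t(0)<\infty$, just as in unweighted
$\R$, where Green functions are Lipschitz. However, the Green function in
$(-1,1)$ is a multiple of $u(x)=\int_{|x|}^1w^{-1/(p-1)}\,d\rho$, and
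\[
\int_{B_{2r}\setm B_r}g_u^t\,d\mu=2\int_r^{2r}w^{1-t/(p-1)}\,d\rho=\infty
\quad\text{for all }0<r<\tfrac12.
\]
\end{example}

The second example shows that all superharmonic functions may have gradients
that are integrable with the critical exponent. This is not covered by the
results in \cite{HKM} and \cite{KiMa}.

\begin{example}
Let $q>n\ge2$, $1<p\le q$ and $\beta>0$. Equip $\R^n$ with $d\mu=w\,dx$, where
\[
w(x)=|x|^{q-n}\max\{1,-\log|x|\}^\beta .
\]
By \cite[Example~9.7]{BBL}, $\mu$ is doubling, supports a $1$-Poincar\'e
inequality and satisfies $\mu(B(0,\rho))\simeq\rho^q|{\log\rho}|^\beta$ for
$\rho\le1/e$. As $w$ is comparable to an increasing function of $|x|$, we have
$\mu(B(x,\rho))\gtrsim\mu(B(0,\rho))$ for all $x$. Hence, for
$t=q(p-1)/(q-1)$,
\[
\sup_{x\in\R^n}I_t(x)\simeq I_t(0)
\simeq1+\int_0^{1/e}\frac{d\rho}{\rho|{\log\rho}|^{\beta/(q-1)}}.
\]
By Theorem~\ref{thm-all}, every superharmonic function in the unit ball has its
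gradient in $L^t\loc$ if and only if $\beta>q-1$.
\end{example}

\end{document}
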